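\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathsf T}\newcommand{\R}{\mathsf R}\newcommand{\A}{\mathsf A}
\newcommand{\J}{\mathcal J}\newcommand{\dd}{\mathrm d}\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cper}{c_{\mathrm{per}}}

\title{Gauss-Manin connection in disguise:\\
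an explicit inverse of the period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main results of Cao on the six dimensional moduli
space of enhanced elliptic curves attached to quasi Jacobi forms of integral
index. The equations for the periods are triangular, and solving them inverts
the period map on the whole period domain. The Gauss-Manin connection is the
Maurer-Cartan form of the complex Jacobi group, which accounts for its flatness
and for the Lie algebra of modular vector fields. Its algebraicity follows from
one application of Liouville's theorem. The theta function formulas are special
values of the inverse. We also recover the limiting periods of Cao's genus two
smoothing and the unit relating its parameter to the Fourier-Jacobi parameter.
\end{abstract}

\section{Introduction}

\subsection{The problem}

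In Movasati's program, the Ramanujan equations arise from a vector field on the
moduli space of elliptic curves with a de Rham frame \cite{Mov}. A second marked
point leads to quasi Jacobi forms of index zero \cite{CMVL}. Cao \cite{Cao}
reaches every integral index by adding one multiplicative coordinate. He proves
that the period map of the resulting space is a biholomorphism, and he determines
the coordinates, the connection and the modular vector fields. We reprove these
results, Theorems~1.1--1.3 of \cite{Cao}, from the classical properties of the
Weierstrass functions. We then deduce his Theorem~1.4 on degeneration. The four
theorems keep their numbers here.

\subsection{Enhanced moduli spaces and period matrices}

We first recall the definitions of \cite{Cao}. The ground field is $\C$, and
$k$ is a fixed square root of $(-2\pi i)^{-1}$. With $t_3=4a^3-t_2a-b^2$ and
$\Delta=27t_3^2-t_2^3$, set
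\[
 A_0=\C[a,b,c,t_1,t_2,\Delta^{-1}],\quad \T_0=\Spec A_0,\quad
 \T^{\log}=\Spec A_0[d],\quad \T^\times=\Spec A_0[h^{\pm1}].
\]
The last two spaces are related by the analytic covering $h=e^{-d}$. They carry
the curve $X\colon y^2=4x^3-t_2x-t_3$ with origin $O$ and marked point
$P=(a,b)$. Let $\alpha_0$ be the class whose integral is $-1$ on paths from $O$
to $P$ and $0$ on loops. The frame over $\T^{\log}$ consists of $\alpha_0$ and
\[
 \alpha_1=\frac{\dd x}{y},\qquad
 \alpha_2=c\alpha_0+(t_1+x)\alpha_1,\qquad
 \alpha_3=\eta_P+c\alpha_1+d\alpha_0,\qquad
 \eta_P=\frac{y+b}{2(x-a)}\,\alpha_1 .
\]

A \emph{marking} consists of a path $\delta_0$ from $O$ to $P$, two classes
$\delta_1,\delta_2\in H_1(X\setminus\{O,P\},\Z)$, and a small positive loop
$\delta_3$ about $P$. We require that $\delta_1,\delta_2$ project to a basis of
$H_1(X,\Z)$ whose $\alpha_1$ periods satisfy
$\operatorname{Im}(\omega_1/\omega_2)>0$, and that
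$\delta_0\cdot\delta_1=\delta_0\cdot\delta_2=0$. Since
$\delta_0\cdot\delta_3=\pm1$, every such basis has exactly one such lift.

Integrals along $\delta_0$ are finite parts. For $x\alpha_1$ one discards the
polar term $u^{-1}$ at $O$, where $u=\int_O\alpha_1$. For a form $\xi$ with
simple poles of residues $-m,m$ at $O,P$, take local parameters $\rho_O,\rho_P$
whose differentials agree with $\alpha_1$ at these points, and put
\begin{equation}\label{eq:reg}
 \Reg\int_{\delta_0}\xi=\lim_{\eps_O,\eps_P\to0}
 \Bigl(\int_{\rho_O=\eps_O}^{\rho_P=\eps_P}\xi-m\log\eps_O-m\log\eps_P\Bigr).
\end{equation}
The two branches of the logarithm are included in the marking.

Fix a constant $\cper$ with $e^{\cper}=-2\pi i$. A \emph{period matrix} of a
point of $\T^\times$ is the matrix $Q$ of integrals of
$(\alpha_0,\alpha_1,\alpha_2,\alpha_3+\cper\alpha_0)$ for some marking and some
choice of $d=-\log h$. Rows correspond to the $\delta_i$ and columns to the
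classes; both are numbered from $0$ to $3$, and $E_{ij}$ are the matrix units.
The Gauss-Manin connection $\nabla\alpha=\A\alpha$ is characterized by
$\dd\int_\delta\alpha_j=\int_\delta\nabla\alpha_j$ for locally constant markings.

Let $\Pi'$ be the six dimensional manifold of matrices
\begin{equation}\label{eq:Q}
 Q=\begin{pmatrix}
 -1&v&v^*&w\\
 0&\omega_1&\omega_1^*&\omega_1^*v-\omega_1v^*\\
 0&\omega_2&\omega_2^*&\omega_2^*v-\omega_2v^*\\
 0&0&0&2\pi i
 \end{pmatrix},\qquad \omega_1\omega_2^*-\omega_2\omega_1^*=-2\pi i,
\end{equation}
with $\operatorname{Im}(\omega_1/\omega_2)>0$ and
$v\notin\Z\omega_1+\Z\omega_2$. The stars are labels and do not denote
conjugation. The period domain of \cite[\S6.1]{Cao} is $\Pi=\Pi'D_0$, where
$D_0=\operatorname{diag}(1,k,k,k^2)$. The complex Jacobi group $\J$ consists of
the matrices
\begin{equation}\label{eq:J}
 \gamma=\begin{pmatrix}
 1&(\lambda\ \ \mu)&\kappa\\ 0&M&M\binom{\mu}{-\lambda}\\ 0&0&1
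 \end{pmatrix},\qquad M\in\SL_2(\C),\quad\lambda,\mu,\kappa\in\C,
\end{equation}
and $\Gamma$ is its subgroup of integral matrices.

\subsection{The period map and modular vector fields}

\begin{theorem}\label{thm:period}
Sending a point with period matrix $Q$ to the class of $QD_0$ defines a
biholomorphism $\Per\colon\T^{\times,\mathrm{an}}\to\Gamma\backslash\Pi$.
\end{theorem}

On $\mathcal H=\{(\tau,z)\in\HH\times\C: z\notin\Z\tau+\Z\}$ define
\[
 \mathsf t(\tau,z)=\Per^{-1}[\mathcal P(\tau,z)],\qquad
 \mathcal P(\tau,z)=\begin{pmatrix}
 -1&z&0&0\\0&\tau&-1&-z\\0&1&0&0\\0&0&0&-1\end{pmatrix}.
\]
Let $F(\tau,z)=\theta_1/\eta^3=2\pi z+O(z^3)$ and $J_1=\partial_z\log F$. The
function $\wp(\tau,z)$ belongs to the lattice $\Z\tau+\Z$, and the Eisenstein
series $E_2,E_4$ have constant term $1$.

\begin{theorem}\label{thm:pullback}
The map $\mathsf t$ is given by
\[
 \mathsf t^*(a,b,c,t_1,t_2,h)=
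 \Bigl(k^2\wp,\ k^3\wp',\ -kJ_1,\ -\frac{k^{-2}}{12}E_2,\
 \frac{k^{-4}}{12}E_4,\ F^2\Bigr).
\]
Regular functions pull back by substitution, and $\mathsf t^*\Delta$ and
$\mathsf t^*h$ have no zeros on $\mathcal H$.
\end{theorem}

The cup product matrix of the frame is $\Phi=E_{03}-E_{30}+E_{12}-E_{21}$. Put
\[
 \begin{alignedat}{3}
 C_\tau&=-E_{12},&\qquad C_z&=E_{32}-E_{10},&\qquad C_1&=E_{11}-E_{22},\\
 C_2&=E_{21},& C_3&=E_{20}+E_{31},& C_4&=E_{30}.
 \end{alignedat}
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item On $\T^{\log}$ the matrix $\A$ is algebraic and satisfies
$\dd\A=\A\wedge\A$ and $\A\Phi+\Phi\A^\top=0$. With $\dd d$ replaced by
$-\dd h/h$, it defines a flat algebraic connection on
$\mathcal O_{\T^\times}^{\oplus4}$.
\item On both spaces, each equation $\A(\R_i)=C_i$ has a unique solution. The six
solutions are regular, form a basis of every tangent space, and span the Jacobi
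Lie algebra $\mathfrak{sl}_2\ltimes\mathfrak h_3$ over $\C$.
\item One has $\dd\mathsf t(\partial_\tau)=\R_\tau\circ\mathsf t$ and
$\dd\mathsf t(k\partial_z)=\R_z\circ\mathsf t$.
\end{enumerate}
\end{theorem}

\subsection{Degeneration}\label{sec:intro-deg}

Write $f(x)=4x^3-t_2x-t_3$, and let $P=2R$ with $R=(A,B)\in X$ and $B\ne0$. Let
$\mathcal B$ be a small polydisk with coordinates $(A,c,t_1,t_2,t_3)$ on which
$B\Delta\ne0$, and let $\mathbb D$ be a small $s$ disk. The family over
$S=\mathcal B\times\mathbb D$ is
\[
 C_s\colon\ Y^2=\bigl((x-A)^2-s\bigr)f(x),\qquad \rho=-\frac{s}{4B^2},\qquad
 D=\{s=0\}.
\]
Over $D$ the normalization is $X$, with $Y=(x-A)y$. The node has preimages
$-R,R$, which translation by $R$ turns into $O,P$. This defines
$\ell_0\colon D\to\T_0^{\mathrm{an}}$. When multiplied out, the forms of
\cite[\S8.2]{Cao} are
\[
 (e_0,e_1,e_2,e_3)=\Bigl(\frac{s(5x-2A)}{5B}-\frac{(x-A)f'(x)}{4B},\ \
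 x-A,\ \ x(x-A),\ \ B\Bigr)\frac{\dd x}{Y}.
\]
Each has at most one pole on a smooth fiber, hence no residue. With
$\nu=-f'(A)/(4B)$, let $P_2$ be the period matrix of
\begin{equation}\label{eq:frame2}
 e_0,\qquad e_1,\qquad e_2+t_1e_1+(c-\nu)e_0,\qquad e_3+(c-\nu)e_1+\cper e_0 .
\end{equation}
Its rows are the cycles $(B_2,B_1,A_1,A_2)$ of a symplectic basis. Here $A_2$ is
the vanishing cycle, oriented positively about $R$, and $B_2$ tends to a path
from $-R$ to $R$ that lifts to a path from $-r$ to $r$ in $\C$, for a lift $r$ of
$R$. After translation, the four cycles tend to a marking
$(\delta_0,\ldots,\delta_3)$ with $v=2r$. Put $\tau=\omega_1/\omega_2$ and
$z=v/\omega_2$. The branch of $\log\rho$ is matched with $B_2$ as in
Section~\ref{sec:neck}. Let $N$ be the logarithm of the monodromy on the rows,
let $\Omega$ be the Siegel period matrix, and put $q_2=e^{2\pi i\Omega_{22}}$.

\begin{theorem}\label{thm:deg}
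\begin{enumerate}
\item $N=E_{03}$, so $N$ has rank one and square zero. The matrix
$\widehat P_2=e^{-(\log\rho)N/(2\pi i)}P_2$ is holomorphic on $S$. On $D$ it is
invertible and equals the period matrix $Q$ of $(a,b,c,t_1,t_2)$ at $d=0$.
\item The lift $\ell=\Per^{-1}[\widehat P_2|_DD_0]$ of $\ell_0$ has $\ell^*h=1$
and $\ell^*\A=(\widehat P_2^{-1}\dd\widehat P_2)^\top|_D$. The regularized
periods identify the punctured normal bundle $N_{D/S}^\times$ with
$\ell_0^*\T^{\times,\mathrm{an}}$ over $D$.
\item The function $q_2/\rho$ is a holomorphic unit near $D$, equal on $D$ to
$-4\pi^2\omega_2^{-2}F(\tau,z)^{-2}$.
\end{enumerate}
\end{theorem}

\subsection{Method and earlier work}

In \cite{Cao}, Theorem~\ref{thm:period} is reduced to the index zero isomorphism
of \cite{CMVL}. Theorem~\ref{thm:pullback} is obtained from automorphy factors
and differential equations. The matrix $\A$ is computed by reducing rational
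forms modulo exact forms, with a separate analysis of the moving endpoint.
Flatness is then read from a table of Lie brackets, and the frame property from
a determinant.

We need none of these steps. We write down $\Per^{-1}$ in closed form, which
proves Theorems~\ref{thm:period} and~\ref{thm:pullback}. On the period domain the
$\R_i$ are the invariant vector fields of $\J$, so only their regularity requires
proof. For five of them it is visible in the formula for $\Per^{-1}$. For
$\R_\tau$ it follows from Lemma~\ref{lem:heat} and the relation
$[\R_\tau,\R_z]=0$.

The ingredients have a history. Ramanujan type vector fields are interpreted as
left invariant fields on a symplectic group by Fonseca \cite{Fonseca}, following
the period domain picture of \cite{Mov}. Lemma~\ref{lem:heat} is a form of the
heat equation for $\sigma$ due to Weierstrass \cite{W} and to Frobenius and
Stickelberger \cite{FS}; see \cite{EGOY} for a modern account. Its proof by
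differentiating the quasi periodicity is a classical device. The Jacobi Lie
algebra is known to act on quasi Jacobi forms \cite{OP,vI}, and the index zero
parts of $\R_\tau,\R_z$ are in \cite{CMVL}. The period formulas and the fields on
$\Pi$ appear in \cite[\S6]{Cao}, and \cite[\S7.4]{Cao} uses the theta heat
equation as a check along $\mathsf t$. What is new here is to solve the period
formulas on all of $\Pi$ and to derive everything else from the solution. For
Theorem~\ref{thm:deg} the gain is smaller. We avoid limiting Hodge structures and
cup products, but the computation at the node is the standard one
\cite{Yamada,HN}, arranged as in \cite[\S8.3]{Cao}. No result of \cite{Cao} or
\cite{CMVL} is assumed.

\subsection{Organization}

Section~\ref{sec:periods} inverts the period map and proves
Theorems~\ref{thm:period} and~\ref{thm:pullback}. Section~\ref{sec:fields} proves
Theorem~\ref{thm:main}. Section~\ref{sec:deg}, which the earlier sections do not
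use, proves Theorem~\ref{thm:deg}.

\section{Generalized periods}\label{sec:periods}

We express the periods through a single entire function, and then solve for the
coordinates.

\subsection{Analytic preliminaries}

We use the following classical facts \cite{Chandra}, \cite[Chapter~23]{DLMF}.
The map $\Lambda\mapsto(g_2,g_3)$ is a bijection from lattices to pairs
$(t_2,t_3)$ with $\Delta\ne0$. The functions $(\wp,\wp')$ identify $\C/\Lambda$
with $X$ and $\dd u$ with $\alpha_1$, and $\wp''=6\wp^2-g_2/2$. The function
$\sigma(u)$ is odd and entire, with simple zeros exactly on $\Lambda$. It is
holomorphic and homogeneous of degree one in $(u,\omega_1,\omega_2)$. With
$\zeta=\sigma'/\sigma$ one has $\wp=-\zeta'$ and
\begin{gather}
 \log\bigl(\sigma(u)/u\bigr)=-\tfrac{g_2}{240}u^4-\tfrac{g_3}{840}u^6+O(u^8),
 \label{eq:series}\\
 \zeta(u-v)-\zeta(u)+\zeta(v)=\frac12\,\frac{\wp'(u)+\wp'(v)}{\wp(u)-\wp(v)}.
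 \label{eq:addition}
\end{gather}
For $\omega\in\Lambda$, $\sigma(u+\omega)=\pm\sigma(u)e^{\eta_\omega(u+\omega/2)}$
with $\eta_\omega$ additive in $\omega$. Write $\eta_j=\eta_{\omega_j}$ for a
basis with $\tau=\omega_1/\omega_2\in\HH$. Then
$\eta_2\omega_1-\eta_1\omega_2=2\pi i$ (Legendre), and
\begin{equation}\label{eq:theta}
 \sigma(u)=\frac{\omega_2}{2\pi}e^{\eta_2u^2/(2\omega_2)}
 F\Bigl(\tau,\frac u{\omega_2}\Bigr),\qquad
 \eta_2\omega_2=\frac{\pi^2}{3}E_2(\tau),\qquad
 g_2\omega_2^4=\frac{4\pi^4}{3}E_4(\tau).
\end{equation}

Given $\Lambda$ and $t_1\in\C$, put
\[
 \Sigma(u)=\sigma(u)e^{-t_1u^2/2},\qquad Z=\Sigma'/\Sigma=\zeta-t_1u,\qquad
 \omega^*=t_1\omega-\eta_\omega\quad(\omega\in\Lambda).
\]
Then $Z'=-\wp-t_1$, and
\begin{equation}\label{eq:quasi}
 \Sigma(u+\omega)=\pm\Sigma(u)e^{-\omega^*(u+\omega/2)},\qquad
 Z(u+\omega)=Z(u)-\omega^*.
\end{equation}

\subsection{The period domain}

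Multiplying out shows that $\J$ is the group of matrices with first column
$(1,0,0,0)^\top$ and $\gamma^\top\Phi\gamma=\Phi$. Likewise, \eqref{eq:Q} says
that $Q$ has first column $(-1,0,0,0)^\top$ and
\begin{equation}\label{eq:bilinear}
 Q^\top\Phi Q=-2\pi i\,\Phi .
\end{equation}
Thus $\J$ acts simply transitively on the set of these $Q$, both from the left
and from the right, and $\Pi'$ is an open subset of it.

Left multiplication by $\gamma\in\Gamma$ applies $M$ to the columns
$(\omega_1,\omega_2)^\top$ and $(\omega_1^*,\omega_2^*)^\top$. With
$\omega=\lambda\omega_1+\mu\omega_2$ and
$\omega^*=\lambda\omega_1^*+\mu\omega_2^*$, it acts on the first row by
\begin{equation}\label{eq:action}
 (v,v^*,w)\longmapsto
 (v+\omega,\ v^*+\omega^*,\ w+\omega^*v-\omega v^*+2\pi i\kappa).
\end{equation}
So $\Gamma$ preserves $\Pi'$. As $\Gamma$ is discrete in $\J$, the quotient
$\Gamma\backslash\Pi'\simeq\Gamma\backslash\Pi$ is a complex manifold covered by
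$\Pi'$.

\subsection{Explicit periods}

\begin{proposition}\label{prop:periods}
The period matrices of $(a,b,c,t_1,t_2,h)\in\T^\times$ are exactly the
$Q\in\Pi'$ that satisfy, for $\Lambda=\Z\omega_1+\Z\omega_2$,
\begin{equation}\label{eq:inverse}
 \begin{gathered}
 t_2=g_2(\Lambda),\qquad a=\wp(v),\qquad b=\wp'(v),\qquad
 t_1\omega_j=\omega_j^*+\eta_j\quad(j=1,2),\\
 c=-v^*-Z(v),\qquad h=2\pi i\,\Sigma(v)^2e^{w+vv^*}.
 \end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Choose a marking. Integrating $\alpha_1=\dd u$ gives a lift $v$ of $P$ and a
basis $\omega_1,\omega_2$ of the lattice of $X$. This yields the first three
equations. Next, $\alpha_2=c\alpha_0-\dd Z$ and $Z=u^{-1}+O(u)$. So $\alpha_2$
has periods $v^*=-c-Z(v)$ and $\omega_j^*=t_1\omega_j-\eta_j$, and Legendre's
relation gives the determinant in \eqref{eq:Q}.

By \eqref{eq:addition},
\[
 \eta_P+c\alpha_1=\bigl(Z(u-v)-Z(u)-v^*\bigr)\dd u
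 =\dd\log\frac{\Sigma(u-v)e^{-v^*u}}{\Sigma(u)} .
\]
Its residue at $P$ is $1$, which gives the last row of $Q$. Evaluating the
quotient at $u=v+\eps_P$ and at $u=\eps_O$, we get
\begin{equation}\label{eq:third}
 \exp\Reg\int_{\delta_0}(\eta_P+c\alpha_1)=-e^{-vv^*}\Sigma(v)^{-2}.
\end{equation}
The corner entry $w$ is this regularized integral minus $d+\cper$, and the
equation for $h$ follows.

For $j=1,2$, lift $\delta_j$ to a path in $\C$ and consider
$I(t)=\int_{\delta_j}Z(u-t)\,\dd u$. By \eqref{eq:quasi}, $I'(t)=\omega_j^*$ as
long as the image of $t$ in $X$ is off $\delta_j$. When it crosses $\delta_j$,
the residue theorem shows that $I$ jumps by $\pm2\pi i$ according to the sign of
the crossing. The jumps along $\delta_0$ cancel because
$\delta_0\cdot\delta_j=0$. Hence $I(v)-I(0)=\omega_j^*v$, and
$\int_{\delta_j}\alpha_3=\omega_j^*v-\omega_jv^*$ as in \eqref{eq:Q}.

Conversely, suppose that $Q\in\Pi'$ satisfies \eqref{eq:inverse}. Then
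$g_3(\Lambda)=4a^3-t_2a-b^2=t_3$, so $\Lambda$ is the lattice of $X$, and
$(\omega_1,\omega_2,v)$ comes from a marking. The period matrix of this marking
agrees with $Q$ except that $w$ may differ by an element of $2\pi i\Z$. A change
of $d=-\log h$ removes the difference.
\end{proof}

\subsection{The inverse of the period map}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $Q\in\Pi'$. By \eqref{eq:Q} and Legendre's relation,
\[
 (\omega_1^*+\eta_1)\omega_2-(\omega_2^*+\eta_2)\omega_1=2\pi i-2\pi i=0 .
\]
So the two equations for $t_1$ in \eqref{eq:inverse} have a common solution, and
the others give $t_2,a,b,c,h$ explicitly. Here $\Delta\ne0$ because
$(t_2,t_3)=(g_2,g_3)$, and $h\ne0$ because $v\notin\Lambda$. Thus
\eqref{eq:inverse} defines a holomorphic map
\[
 \Psi\colon\Pi'\longrightarrow\T^{\times,\mathrm{an}}.
\]
By Proposition~\ref{prop:periods}, the fiber of $\Psi$ over a point is its set of
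period matrices. In particular $\Psi$ is surjective.

The map $\Psi$ is $\Gamma$ invariant. Indeed, $\Lambda,t_1,a,b$ are unchanged by
$\gamma\in\Gamma$. Under \eqref{eq:action}, $v^*$ increases by $\omega^*$, and
$w+vv^*$ increases by $\omega^*(2v+\omega)+2\pi i\kappa$. By \eqref{eq:quasi},
the changes of $Z(v)$ and $\Sigma(v)^2$ compensate for this, so $c$ and $h$ are
unchanged as well.

A matrix in a given fiber is specified by an oriented basis of $\Lambda$, a lift
$v$ of $P$, and a logarithm $w$. Choosing $M$, then $(\lambda,\mu)$, then
$\kappa$, we can pass from any such triple to any other. The fibers are therefore
the $\Gamma$ orbits. So $\Per$ is well defined, and $\Psi$ induces its inverse.
This inverse is a holomorphic bijection between complex manifolds of the same
dimension, hence a biholomorphism \cite[Chapter~0, \S2]{GH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pullback}]
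The matrix $\mathcal P(\tau,z)D_0^{-1}$ has entries
\begin{equation}\label{eq:slice}
 (\omega_1,\omega_2,v)=k^{-1}(\tau,1,z),\qquad \omega_1^*=-k^{-1},\qquad
 \omega_2^*=v^*=w=0.
\end{equation}
We substitute these in \eqref{eq:inverse} and use $4\pi^2k^4=-1$. Homogeneity
gives $a=k^2\wp(\tau,z)$ and $b=k^3\wp'(\tau,z)$. By \eqref{eq:theta},
\[
 t_1=\frac{\eta_2}{\omega_2}=-\frac{k^{-2}}{12}E_2,\qquad
 t_2=\frac{k^{-4}}{12}E_4,\qquad \Sigma(u)=\frac{F(\tau,ku)}{2\pi k}.
\]
Hence $c=-Z(v)=-kJ_1$ and $h=2\pi iF^2/(2\pi k)^2=F^2$. The remaining assertions
hold because $\mathsf t$ takes values in $\T^\times$.
\end{proof}

\section{The Gauss-Manin connection and modular vector fields}\label{sec:fields}

We read off the differential properties of $\A$ from the group $\J$. We then use
\eqref{eq:inverse} to show that the invariant vector fields have polynomial
coefficients.

\subsection{Invariant vector fields}\label{sec:invariant}

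Locally constant markings give local sections $Q$ of the covering $\Psi$. The
period matrix of the unshifted frame $(\alpha_0,\ldots,\alpha_3)$ is
$(I+\cper E_{03}/2\pi i)Q$, a constant left multiple of $Q$. The defining
property of $\nabla$ therefore reads
\begin{equation}\label{eq:MC}
 \A^\top=Q^{-1}\dd Q .
\end{equation}
This is the Maurer-Cartan form of $\J$. It is invariant under $\Gamma$, so it
lives on $\T^{\times,\mathrm{an}}$, and the matrix on $\T^{\log}$ is its pullback
by $h=e^{-d}$. Differentiating \eqref{eq:MC} gives $\dd\A=\A\wedge\A$, and
differentiating \eqref{eq:bilinear} gives $\A\Phi+\Phi\A^\top=0$.

The form \eqref{eq:MC} maps every tangent space isomorphically onto
$\operatorname{Lie}\J$. By \eqref{eq:J}, this Lie algebra is
$\mathfrak{sl}_2\ltimes\mathfrak h_3$. The factor $\mathfrak{sl}_2$ has basis
$C_\tau^\top,C_1^\top,C_2^\top$, and the Heisenberg ideal $\mathfrak h_3$ has
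basis $C_z^\top,C_3^\top,C_4^\top$. Hence $\A(\R_i)=C_i$ has a unique solution,
the invariant field with flow $Q\mapsto Q\exp(sC_i^\top)$. The six fields form a
holomorphic frame and have the same brackets as the matrices $C_i^\top$. In
particular
\begin{equation}\label{eq:commute}
 [\R_\tau,\R_z]=0,
\end{equation}
because $E_{21}$ commutes with $E_{23}-E_{01}$.

Each flow is a column operation on $Q$. Listing only the variables among
$\omega_j,\omega_j^*,v,v^*,w$ that move, we have
\begin{equation}\label{eq:flows}
 \begin{aligned}
 \R_\tau&\colon\ (\omega_j,v)\mapsto(\omega_j-s\omega_j^*,\ v-sv^*),\\
 \R_z&\colon\ (v,w)\mapsto(v+s,\ w+sv^*),\\
 \R_1&\colon\ (\omega_j,v,\omega_j^*,v^*)\mapsto
   (e^s\omega_j,\ e^sv,\ e^{-s}\omega_j^*,\ e^{-s}v^*),\\
 \R_2&\colon\ (\omega_j^*,v^*)\mapsto(\omega_j^*+s\omega_j,\ v^*+sv),\\
 \R_3&\colon\ (v^*,w)\mapsto(v^*-s,\ w+sv),\\
 \R_4&\colon\ w\mapsto w-s .
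 \end{aligned}
\end{equation}

\subsection{The heat equation}

Through $\Lambda$ and $t_1$, the function $\Sigma(u)$ depends holomorphically on
$Q$. A dot will denote the derivative along $\R_\tau$ with $u$ held fixed. Thus
$\dot\omega_j=-\omega_j^*$, while $\omega_j^*$ is constant.

\begin{lemma}\label{lem:heat}
One has $2\dot\Sigma/\Sigma+Z^2=\wp-2t_1$. Moreover,
\begin{equation}\label{eq:Ramanujan}
 \dot t_1=t_1^2-\frac{t_2}{12},\qquad \dot t_2=4t_1t_2-6t_3 .
\end{equation}
\end{lemma}

\begin{proof}
Take the logarithmic derivative along $\R_\tau$ of the first identity in
\eqref{eq:quasi}, with $\omega=\omega_j$:
\[
 \frac{\dot\Sigma}{\Sigma}(u+\omega_j)-\omega_j^*Z(u+\omega_j)
 =\frac{\dot\Sigma}{\Sigma}(u)+\frac12(\omega_j^*)^2 .
\]
So translation by $\omega_j$ adds $2\omega_j^*Z(u)-(\omega_j^*)^2$ to
$2\dot\Sigma/\Sigma$. By \eqref{eq:quasi} it subtracts the same amount from
$Z^2$. Hence $2\dot\Sigma/\Sigma+Z^2-\wp+2t_1$ is elliptic, and it is holomorphic
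off $\Lambda$. At the origin, \eqref{eq:series} gives
$Z=u^{-1}-t_1u-\frac{t_2}{60}u^3-\frac{t_3}{140}u^5+O(u^7)$ and
\begin{align*}
 2\dot\Sigma/\Sigma&=-\dot t_1u^2-\frac{\dot t_2}{120}u^4+O(u^6),\\
 \wp-2t_1-Z^2&=\Bigl(\frac{t_2}{12}-t_1^2\Bigr)u^2
 +\Bigl(\frac{t_3}{20}-\frac{t_1t_2}{30}\Bigr)u^4+O(u^6).
\end{align*}
The elliptic function thus has no poles and vanishes at $0$, so it is zero.
Equating the two series gives \eqref{eq:Ramanujan}.
\end{proof}

\subsection{Algebraicity}

Write $\partial_d$ also for the field $-h\partial_h$ on $\T^\times$.

\begin{proposition}\label{prop:fields}
On $\T^{\log}$ and on $\T^\times$,
\begin{align*}
 \R_\tau={}&\Bigl(-2a^2+2at_1+bc+\frac{t_2}3\Bigr)\partial_a
 +\Bigl(\bigl(6a^2-\tfrac{t_2}2\bigr)c-3ab+3bt_1\Bigr)\partial_b
 +\Bigl((a+t_1)c-\frac b2\Bigr)\partial_c\\
 &+(c^2-a+2t_1)\partial_d+\Bigl(t_1^2-\frac{t_2}{12}\Bigr)\partial_{t_1}
 +(4t_1t_2-6t_3)\partial_{t_2},\\
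 \R_z={}&b\partial_a+\bigl(6a^2-\tfrac{t_2}2\bigr)\partial_b
 +(a+t_1)\partial_c+2c\partial_d,\\
 \R_1={}&-2a\partial_a-3b\partial_b-c\partial_c-2\partial_d
 -2t_1\partial_{t_1}-4t_2\partial_{t_2},\\
 \R_2={}&\partial_{t_1},\qquad\R_3=\partial_c,\qquad\R_4=\partial_d .
\end{align*}
\end{proposition}

\begin{proof}
We apply the flows \eqref{eq:flows} to \eqref{eq:inverse}, in which
\[
 c=-v^*-Z(v),\qquad d=-2\log\Sigma(v)-w-vv^*-\log2\pi i .
\]
The flows of $\R_z,\R_3,\R_4$ fix $\Lambda$ and $t_1$, hence $\Sigma$. Their
formulas follow from $Z'=-\wp-t_1$ and $\wp''=6\wp^2-t_2/2$. The flow of $\R_2$
fixes $\Lambda$ and $v$, and adds $s$ to $t_1$. It multiplies $\Sigma(v)$ by
$e^{-sv^2/2}$ and subtracts $sv$ from $Z(v)$, so it fixes $c$ and $d$. By
homogeneity, the flow of $\R_1$ multiplies $a,b,c,t_1,t_2,h$ by
$e^{-2s},e^{-3s},e^{-s},e^{-2s},e^{-4s},e^{2s}$.

For $\R_\tau$, Lemma~\ref{lem:heat} gives the derivatives of $t_1$ and $t_2$, and
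also
\[
 \R_\tau d=-2\frac{\dot\Sigma}{\Sigma}(v)+2v^*Z(v)+(v^*)^2
 =\bigl(Z(v)+v^*\bigr)^2-a+2t_1=c^2-a+2t_1 .
\]
The remaining coordinates are $c=\frac12\R_zd$, $a=\R_zc-t_1$ and $b=\R_za$. By
\eqref{eq:commute},
\[
 \R_\tau c=\tfrac12\R_z(\R_\tau d),\qquad
 \R_\tau a=\R_z(\R_\tau c)-\dot t_1,\qquad \R_\tau b=\R_z(\R_\tau a).
\]
Evaluating these in turn with the formula for $\R_z$ gives the stated
polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After Section~\ref{sec:invariant}, only algebraicity and part (3) remain. By
Proposition~\ref{prop:fields}, the $\R_i$ have coefficients in $A_0$ with respect
to $\partial_a,\partial_b,\partial_c,\partial_d,\partial_{t_1},\partial_{t_2}$.
They are independent at every point, so the determinant of the coefficients has
no zero on $\T_0$ and is a unit of $A_0$. The dual one forms $\vartheta_i$ are
therefore $A_0$ linear combinations of $\dd a,\dd b,\dd c,\dd t_1,\dd t_2$ and
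$\dd d=-\dd h/h$. Since $\A=\sum_iC_i\vartheta_i$, this proves (1) and (2) on
both spaces.

On the matrices \eqref{eq:slice}, the flow of $\R_\tau$ in \eqref{eq:flows} is
$\tau\mapsto\tau+s$, and that of $\R_z$ is $z\mapsto z+ks$. This is (3).
\end{proof}

\begin{remark}
The fields in Proposition~\ref{prop:fields} are those of
\cite[Proposition~5.1]{Cao}. Since they determine $\A$, our matrix is the one
computed by algebraic reduction in \cite[\S4]{Cao}. The loci $a=0$ and $b=0$,
which are treated separately there, play no role in the argument above.
\end{remark}

\section{Degeneration at a nonseparating node}\label{sec:deg}

We use the notation of Section~\ref{sec:intro-deg}. We show that the finite part
of a $B_2$ period is a regularized integral on $X$, and then apply the formula
for $\Psi$.

\subsection{Plumbing coordinates}\label{sec:neck}

Near $x=A$ let $G=\sqrt{f(x)}$ with $G(A)=B$, and set
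\[
 \rho_O=\frac{Y/G-(x-A)}{2B},\qquad \rho_P=\frac{Y/G+(x-A)}{2B}.
\]
Then $\rho_O\rho_P=\rho$ and $x-A=B(\rho_P-\rho_O)$, and along the fibers
$\dd x/Y=G^{-1}\dd\rho_P/\rho_P$. Over $D$, the parameter $\rho_O$ equals
$-(x-A)/B$ near $-R$, and $\rho_P$ equals $(x-A)/B$ near $R$. Both are thus
normalized as in \eqref{eq:reg}.

The cycles $A_1,B_1$ can be kept away from the annulus. The cycle $B_2$ runs
outside it from $\rho_O=\eps_O$ to $\rho_P=\eps_P$ and returns through it. The
branch of $\log\rho$ is the one for which $\log\rho_P$ increases by
$\log\rho-\log\eps_O-\log\eps_P$ on the return. A positive turn of $\rho$ adds
$A_2$ to $B_2$ and fixes the other cycles, so $N=E_{03}$.

\begin{lemma}\label{lem:neck}
Let $\xi=\varphi(x)\,\dd x/Y$, where $\varphi$ is a polynomial with coefficients
holomorphic on $S$. The periods of $\xi$ over $B_1,A_1,A_2$ and the function
\[
 L=\int_{B_2}\xi-\frac{\log\rho}{2\pi i}\int_{A_2}\xi
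\]
are holomorphic on $S$. On $D$ they are the integrals of $\xi|_X$ over
$\delta_1,\delta_2,\delta_3$ and its regularized integral over $\delta_0$.
\end{lemma}

\begin{proof}
Integrals over compact paths that avoid the node and the point at infinity are
holomorphic on $S$. This covers $B_1,A_1,A_2$ and the outer part of $B_2$. On the
annulus expand $\varphi/G=\sum c_{jl}\rho_O^j\rho_P^l$, with $c_{jl}$ holomorphic
on $\mathcal B$. Along the fibers,
\[
 \xi=m\,\frac{\dd\rho_P}{\rho_P}+\dd H,\qquad m=\sum_jc_{jj}\rho^j,\qquad
 H=\sum_{j\ne l}\frac{c_{jl}}{l-j}\rho_O^j\rho_P^l .
\]
Hence $\int_{A_2}\xi=2\pi i\,m$ and
\[
 L=\int_{\rho_O=\eps_O}^{\rho_P=\eps_P}\xi-m\log\eps_O-m\log\eps_P
 +H(\eps_O,\rho/\eps_O)-H(\rho/\eps_P,\eps_P).
\]
This is holomorphic at $\rho=0$ and independent of $\eps_O,\eps_P$. Put $\rho=0$
and let $\eps_O,\eps_P\to0$. Since $H(0,0)=0$, the result is \eqref{eq:reg}.
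\end{proof}

\subsection{The limiting period map}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
(1) By Lemma~\ref{lem:neck}, $\widehat P_2$ is holomorphic, and on $D$ it is the
period matrix of the restrictions of \eqref{eq:frame2} to $X$. After translation
by $R$ we have $(x,y)=(\wp(u-r),\wp'(u-r))$, and
\[
 e_0=-\frac{\dd y}{2B},\qquad e_1=\dd u,\qquad e_2=\wp(u-r)\,\dd u,\qquad
 e_3=\frac{\wp'(r)\,\dd u}{\wp(u-r)-\wp(r)} .
\]
Use \eqref{eq:addition} with second argument $r$ and $-r$, and subtract. This
gives $e_3=(\zeta(u-v)-\zeta(u)+2\zeta(r))\dd u$. A limiting case of
\eqref{eq:addition} gives $2\zeta(r)=\zeta(v)+\nu$, so $e_3=\eta_P+\nu\alpha_1$.
The function $y$ goes from $-B$ to $B$ along $\delta_0$, so $e_0$ has the periods
of $\alpha_0$. The form $e_2$ has closed periods $-\eta_j$ and integral
$-\zeta(v)-\nu$ over $\delta_0$; these are the periods of
$x\alpha_1+\nu\alpha_0$, with $x=\wp(u)$ in the latter expression. Thus
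\eqref{eq:frame2} has the periods of
$(\alpha_0,\alpha_1,\alpha_2,\alpha_3+\cper\alpha_0)$ at $d=0$. The resulting
matrix $Q$ is invertible by \eqref{eq:bilinear}.

(2) Part (1) gives $\ell^*h=1$, and \eqref{eq:MC} gives the formula for
$\ell^*\A$. Let $n$ be a nonzero normal vector at a point of $D$, and regularize
$P_2$ with any local equation $\rho'$ of $D$ such that $\dd\rho'(n)=1$. At that
point $\rho/\rho'=\dd\rho(n)$, so the effect on $Q$ is to add $\log\dd\rho(n)$ to
$w$. By \eqref{eq:inverse}, the new point of $\T^\times$ has the same image in
$\T_0$ and has $h=\dd\rho(n)$. This is an isomorphism
$N_{D/S}^\times\to\ell_0^*\T^{\times,\mathrm{an}}$.

(3) The forms $e_1$ and $e_3+(c-\nu)e_1$ are holomorphic on the smooth fibers.
Their matrix of $A$ periods is holomorphic on $S$, with determinant
$2\pi i\,\omega_2\ne0$ on $D$. Near $D$, Lemma~\ref{lem:neck} therefore applies
to their combination $\xi$ with $A$ periods $(0,2\pi i)$. For this form
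$L=2\pi i\,\Omega_{22}-\log\rho$, so $q_2/\rho=e^L$ is a holomorphic unit. By
\eqref{eq:Q}, the restriction of $\xi$ to $X$ is
$\eta_P+c\alpha_1-(\omega_2^*v/\omega_2-v^*)\alpha_1$. Now \eqref{eq:third} and
\eqref{eq:theta} give
\[
 \frac{q_2}{\rho}\Big|_D=-\frac{e^{-\omega_2^*v^2/\omega_2}}{\Sigma(v)^2}
 =-\frac{e^{\eta_2v^2/\omega_2}}{\sigma(v)^2}
 =-\frac{4\pi^2}{\omega_2^2F(\tau,z)^2}.\qedhere
\]
\end{proof}

\end{document}
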